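\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{problem}[definition]{Problem}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aq}{{\mathcal A}_q}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Se}{\mathsf S}
\newcommand{\We}{\mathsf W}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1:}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf A short proof of the Ito--Terwilliger theorem on modules for the $q$-tetrahedron algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ito and Terwilliger matched the finite dimensional irreducible modules of type $1$ for the $q$-tetrahedron algebra $\boxtimes_q$ with a family of modules for the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$. We give a short proof of their theorem that uses only elementary linear algebra. It rests on two observations. The first reduces the sixteen $q$-Weyl and $q$-Serre relations of $\boxtimes_q$ to four conditions on flags, one for each face of the tetrahedron. The second expresses all eight generators in terms of two of them, by inverting a difference of projections. As in the original theorem, the field is algebraically closed of any characteristic, and $q$ is not a root of $1$.
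\end{abstract}

\section{Introduction}

In \cite{IT} T.~Ito and P.~Terwilliger defined the $q$-tetrahedron algebra $\boxtimes_q$, a quantum version of the tetrahedron Lie algebra of \cite{HT}. It has eight generators $x_{ij}$, attached to directed edges of a tetrahedron. Apart from the relations that make two pairs of generators inverse, it has twelve $q$-Weyl relations and four cubic $q$-Serre relations. The generators $x_{01},x_{23}$ satisfy the defining relations of the positive part $\Aq$ of $U_q(\widehat{\mathfrak{sl}}_2)$. The main theorem of \cite{IT} is a $q$-analog of a theorem of Hartwig \cite{Ha}. It states that restriction to these two generators identifies, up to isomorphism,
\begin{enumerate}
\item[(i)] the irreducible $\boxtimes_q$-modules that have finite dimension and type $1$;
\item[(ii)] the irreducible $\Aq$-modules that have finite dimension, are NonNil, and have type $(1,1)$.
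\end{enumerate}

The proof in \cite{IT} has two substantial parts. One is that an irreducible $\boxtimes_q$-module stays irreducible on restriction \cite[Proposition~17.1]{IT}. This is shown by comparing four extremal indices of an invariant subspace and then tracking eigenvectors inside it. The other is that the maps built from an $\Aq$-module satisfy the relations of $\boxtimes_q$. This is imported from \cite[Theorems~7.1, 10.1, 10.2, 12.1]{TDU}, where it is derived from the split decomposition \cite[Theorem~4.6]{ITT} with the help of tables describing the action of these maps on six decompositions. Later, Ito and Terwilliger obtained a companion theorem for the pair $x_{02},x_{13}$ \cite{QI}, Miki studied finite dimensional $\boxtimes_q$-modules through the quantum loop algebra \cite{Mi}, and Yang extended the correspondence to the algebra $\square_q$ \cite{Ya}.

\medskip
\noindent In this paper we replace each of the two parts by one short lemma. As in \cite{IT} we attach a flag to each vertex of the tetrahedron, so that $x_{ij}$ is determined by the flags at $i$ and $j$.

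Our first observation (Lemma~\ref{lem:weyl}) is that the $q$-Weyl relation between $x_{hi}$ and $x_{ij}$ has two readings. It says that $x_{hi}$ raises the flag at $j$ by at most one step. It also says that $x_{ij}$ raises the flag at $h$ by at most one step. Hence the three $q$-Weyl relations around a face amount to a single condition. A $q$-Serre relation turns out to be the conjunction of the conditions for two faces, and the two relations of $\Aq$ cover all four faces. So these two relations imply the other fourteen, with no further computation.

Our second observation (Lemma~\ref{lem:proj}) is that the projections attached to two of the flags have the form $P(P-Q)^{-1}$, where $P$ and $Q$ are spectral projections of $x_{01}$ and $x_{23}$. Hence $x_{01},x_{23}$ generate the whole image of $\boxtimes_q$, and irreducibility on restriction is immediate. The same lemma supplies the opposite flags that are needed in the other direction.

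\medskip
\noindent Several ingredients are not ours. The four flags, the construction of the $x_{ij}$ from them, and the uniqueness argument come from \cite{IT,TDU}. Section~4 and the outline of Section~8 follow \cite[Sections~11, 12]{IT} and \cite[Section~2]{NN}. The argument for Proposition~\ref{prop:disjoint} goes back to \cite[Section~4]{ITT}; see also \cite{Go}, from which we take the word {\it Hessenberg}. The equality of flags in Lemma~\ref{lem:weyl} is \cite[Lemma~11.4]{IT}, and the device of intersecting two flag inclusions is used case by case in \cite[Section~8]{TDU}. Corollary~\ref{cor:face} is close to Funk-Neubauer's extension of bidiagonal pairs to bidiagonal triples \cite{FN}. The criterion for a difference of projections to be invertible is known in matrix and operator theory \cite{Bu,GT}. Our contribution is the use of the two observations above to carry the whole proof. We prove every statement that we use, including the existence of the type.

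\medskip
\noindent Sections 2 and 3 contain the definitions and the statement of the theorem. Sections 4--6 contain the linear algebra, which we apply to modules in Section~7. Section~8 concerns the type. We prove the two halves of the theorem in Sections 9 and 10, and close with some comments in Section~11.

\medskip
\noindent Our standing assumptions are that $\K$ is an algebraically closed field, that $q\in\K$ is nonzero and not a root of $1$, and that $V$ is a vector space over $\K$ of finite positive dimension. Algebras are associative and unital.

\section{The algebras $\boxtimes_q$ and $\Aq$}

In this section we set up the two algebras. For elements $a,b$ of a $\K$-algebra put
\begin{align*}
\We(a,b)&=qab-q^{-1}ba-(q-q^{-1})1,\\
\Se(a,b)&=a^3b-[3]_q\,a^2ba+[3]_q\,aba^2-ba^3,
\end{align*}
where $[3]_q=q^2+1+q^{-2}$. Following \cite{IT} we write $a\to b$ for the $q$-Weyl relation $\We(a,b)=0$.

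By a {\it face} we mean a cyclic shift of one of the triples
\[
(0,1,2),\qquad (1,2,3),\qquad (2,3,0),\qquad (3,0,1),
\]
with entries in $\Z_4=\Z/4\Z$. Thus each face of the tetrahedron is listed three times. These twelve triples are exactly the $(h,i,j)$ for which $(i-h,j-i)$ is $(1,1)$, $(1,2)$ or $(2,1)$.

\begin{definition}\label{def:box}\rm
\cite[Definition~6.1]{IT}
The $\K$-algebra $\boxtimes_q$ is generated by the symbols $x_{i,i+1}$ and $x_{i,i+2}$ $(i\in\Z_4)$, subject to:
\begin{enumerate}
\item[(i)] $x_{i,i+2}\,x_{i+2,i}=1$ for $i\in\Z_4$;
\item[(ii)] $x_{hi}\to x_{ij}$ for each face $(h,i,j)$;
\item[(iii)] $\Se(x_{i,i+1},x_{i+2,i+3})=0$ for $i\in\Z_4$.
\end{enumerate}
\end{definition}

\begin{definition}\rm
\cite[Definitions~1.1, 1.3]{NN}
The $\K$-algebra $\Aq$ is generated by $x,y$, subject to $\Se(x,y)=\Se(y,x)=0$. A finite dimensional $\Aq$-module is {\it NonNil} if neither $x$ nor $y$ acts nilpotently on it.
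\end{definition}

\noindent We use the same symbol for a generator and for its action on a module.

\section{The finite dimensional irreducible modules}

In this section we state the theorem. For an integer $d\geq0$ put
\[
\Theta_d=\{q^d,q^{d-2},\ldots,q^{-d}\}.
\]
For nonzero $\alpha\in\K$ the set $\alpha\Theta_d$ determines $d$ and $\alpha$. Indeed it has $d+1$ elements, and $\alpha q^d$ is the only one that leaves the set on multiplication by $q^2$.

The next two propositions give meaning to the word {\it type}. They are \cite[Theorem~12.3]{IT} and \cite[Corollary~2.8]{NN}, and we reprove them in Section~8.

\begin{proposition}\label{prop:type1}
If $V$ is an irreducible $\boxtimes_q$-module, then there are $d\geq0$ and $\varepsilon\in\{1,-1\}$ such that every $x_{ij}$ is semisimple on $V$ with eigenvalue set $\varepsilon\Theta_d$.
\end{proposition}

\begin{proposition}\label{prop:type2}
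If $V$ is a NonNil irreducible $\Aq$-module, then there are $d\geq0$ and nonzero $\alpha,\alpha^*\in\K$ such that $x$ and $y$ are semisimple on $V$ with eigenvalue sets $\alpha\Theta_d$ and $\alpha^*\Theta_d$.
\end{proposition}

\noindent The {\it type} of $V$ is $\varepsilon$ in the first case and $(\alpha,\alpha^*)$ in the second. We can now state the two halves of the theorem.

\begin{theorem}\label{thm:A}
{\rm \cite[Theorem~10.3]{IT}}
Suppose that $V$ is an irreducible $\boxtimes_q$-module of type $1$. Then $V$ carries exactly one $\Aq$-module structure with $x=x_{01}$ and $y=x_{23}$. It is irreducible and NonNil, and its type is $(1,1)$.
\end{theorem}

\begin{theorem}\label{thm:B}
{\rm \cite[Theorem~10.4]{IT}}
Suppose that $V$ is a NonNil irreducible $\Aq$-module of type $(1,1)$. Then $V$ carries exactly one $\boxtimes_q$-module structure with $x_{01}=x$ and $x_{23}=y$. It is irreducible, and its type is $1$.
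\end{theorem}

\begin{remark}\rm
The two constructions are inverse to each other. By the uniqueness assertions, a linear bijection that is an isomorphism for one algebra is an isomorphism for the other. This gives the bijection on isomorphism classes described in Section~1.
\end{remark}

\section{Eigenspaces}

In this section we make the only computations in the paper that involve the form of $\We$ and $\Se$. For $A\in\End(V)$ and $\theta\in\K$ let $V_A(\theta)$ be the kernel of $A-\theta I$.

\begin{lemma}\label{lem:eig}
{\rm \cite[Lemmas~11.1--11.3]{IT}}
Let $A,B\in\End(V)$ and $0\neq\theta\in\K$, and put $U=V_A(\theta)$. Then:
\begin{enumerate}
\item[\rm(i)] $\Se(A,B)U=0$ if and only if $BU\subseteq V_A(q^2\theta)+U+V_A(q^{-2}\theta)$;
\item[\rm(ii)] $\We(A,B)U=0$ if and only if $(B-\theta^{-1}I)U\subseteq V_A(q^{-2}\theta)$;
\item[\rm(iii)] $\We(B,A)U=0$ if and only if $(B-\theta^{-1}I)U\subseteq V_A(q^{2}\theta)$.
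\end{enumerate}
\end{lemma}
\begin{proof}
On $U$ we have
\begin{align*}
\Se(A,B)&=(A-q^2\theta I)(A-\theta I)(A-q^{-2}\theta I)B,\\
\We(A,B)&=q(A-q^{-2}\theta I)(B-\theta^{-1}I),\\
\We(B,A)&=-q^{-1}(A-q^{2}\theta I)(B-\theta^{-1}I).
\end{align*}
For (i), note also that $q^2\theta,\theta,q^{-2}\theta$ are distinct.
\end{proof}

\begin{lemma}\label{lem:string}
Suppose that $A\in\End(V)$ is not nilpotent. Then there is a set $\alpha\Theta_d$ of nonzero eigenvalues of $A$ such that $\sum_{\theta\in\alpha\Theta_d}V_A(\theta)$ is invariant under every $B\in\End(V)$ that satisfies $\Se(A,B)=0$ or $A\to B$ or $B\to A$.
\end{lemma}
\begin{proof}
Extend a nonzero eigenvalue of $A$ to a maximal progression of eigenvalues with ratio $q^2$, and apply Lemma~\ref{lem:eig}.
\end{proof}

\section{Flags and projections}

In this section we describe certain semisimple maps by pairs of flags. Fix an integer $d\geq0$ and put $\theta_n=q^{d-2n}$ for $n\in\Z$. These scalars are distinct, and $\theta_n^{-1}=\theta_{d-n}$.

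A {\it flag} is an increasing sequence $F=(F_n)_{n\in\Z}$ of subspaces of $V$ with $F_{-1}=0$ and $F_d=V$. We allow repeated terms. Flags $F,G$ are {\it disjoint} if $F_n\cap G_{d-n-1}=0$ for all $n$. They are {\it opposite} if $V=F_n\oplus G_{d-n-1}$ for all $n$. Both notions are symmetric in $F,G$.

\begin{definition}\rm
A map $A\in\End(V)$ is {\it admissible} if it is semisimple and its eigenvalues lie in $\Theta_d$. In this case we define flags $A^+,A^-$ by
\[
A^+_n=\sum_{m\leq n}V_A(\theta_m),\qquad\qquad A^-_n=\sum_{m\leq n}V_A(\theta_m^{-1}).
\]
\end{definition}

\noindent The flags $A^+,A^-$ are opposite, and the two projections for $V=A^+_n\oplus A^-_{d-n-1}$ are polynomials in $A$. Passing to $A^{-1}$ interchanges $A^+$ and $A^-$. We also have
\begin{gather}
A^+_r\cap A^-_{d-s}=\sum_{s\leq m\leq r}V_A(\theta_m),\label{eq:cap}\\
(A-\theta_nI)A^+_n\subseteq A^+_{n-1},\qquad\quad (A-\theta_n^{-1}I)A^-_n\subseteq A^-_{n-1}.\label{eq:low}
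\end{gather}

\begin{lemma}\label{lem:pair}
For opposite flags $F,G$ there is a unique admissible map $A$ with $A^+=F$ and $A^-=G$. We denote it by $\langle F,G\rangle$. If $\pi_n$ is the projection onto $F_n$ along $G_{d-n-1}$, then
\begin{equation}\label{eq:pair}
\langle F,G\rangle=\sum_{n=0}^d\theta_n(\pi_n-\pi_{n-1}).
\end{equation}
\end{lemma}
\begin{proof}
As $n$ grows the image of $\pi_n$ grows and its kernel shrinks, so $\pi_m\pi_n=\pi_{\min(m,n)}$. Hence the $\pi_n-\pi_{n-1}$ $(0\leq n\leq d)$ are orthogonal idempotents with sum $I$. So (\ref{eq:pair}) defines an admissible map $A$, for which $A^+_n$ and $A^-_{d-n-1}$ are the image and kernel of $\pi_n$. Uniqueness follows from (\ref{eq:cap}) with $r=s$.
\end{proof}

\noindent Note that $\langle G,F\rangle=\langle F,G\rangle^{-1}$. The next lemma is the second observation of Section~1.

\begin{lemma}\label{lem:proj}
Let $X,Y$ be admissible, and suppose that each of $X^+,X^-$ is disjoint from each of $Y^+,Y^-$. Let $F\in\{X^+,X^-\}$ and $G\in\{Y^+,Y^-\}$. Then $F,G$ are opposite, and both $\langle F,G\rangle$ and $\langle G,F\rangle$ lie in the subalgebra $T$ of $\End(V)$ generated by $X,Y$.
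\end{lemma}
\begin{proof}
By the Cayley--Hamilton theorem, $T$ contains the inverse of each of its elements that is invertible on $V$. Let $F'$ and $G'$ be the other flags of $X$ and $Y$, and fix $n$. Let $P$ be the projection onto $F_n$ along $F'_{d-n-1}$, and let $Q$ be the projection onto $G_{d-n-1}$ along $G'_n$. Both lie in $T$.

If $Pv=Qv$, then this vector lies in $F_n\cap G_{d-n-1}=0$, so $v\in F'_{d-n-1}\cap G'_n=0$. Thus $P-Q$ has an inverse $R\in T$. For every $v\in V$,
\[
v=PRv-QRv,\qquad\quad PRv\in F_n,\qquad\quad QRv\in G_{d-n-1}.
\]
Hence $V=F_n\oplus G_{d-n-1}$ and $\pi_n=PR\in T$. By (\ref{eq:pair}), $T$ contains $\langle F,G\rangle$, and therefore also its inverse.
\end{proof}

\section{Flags and the defining relations}

In this section we translate the $q$-Serre and $q$-Weyl relations into statements about flags. We keep the notation of Section~5.

\begin{definition}\rm
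A map $B\in\End(V)$ is {\it Hessenberg} on a flag $F$ if $BF_n\subseteq F_{n+1}$ for all $n$.
\end{definition}

\begin{lemma}\label{lem:serre}
Let $A$ be admissible and $B\in\End(V)$. Then $\Se(A,B)=0$ if and only if $B$ is Hessenberg on both $A^+$ and $A^-$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:eig}(i) and (\ref{eq:cap}), $\Se(A,B)=0$ if and only if
\[
BV_A(\theta_n)\subseteq A^+_{n+1}\cap A^-_{d-n+1}\qquad\quad(n\in\Z).
\]
The inclusions in $A^+_{n+1}$ say that $B$ is Hessenberg on $A^+$. Those in $A^-_{d-n+1}$ say that $B$ is Hessenberg on $A^-$.
\end{proof}

\noindent We come to the first observation of Section~1.

\begin{lemma}\label{lem:weyl}
Let $A$ be admissible and $B\in\End(V)$. Then these conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $A\to B$;
\item[\rm(ii)] $B$ is admissible, $B^+=A^-$, and $B$ is Hessenberg on $A^+$;
\item[\rm(iii)] $B$ is admissible, $B^+=A^-$, and $A$ is Hessenberg on $B^-$.
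\end{enumerate}
\end{lemma}
\begin{proof}
Put $U_n=V_A(\theta_n^{-1})$. By Lemma~\ref{lem:eig}(ii) and (\ref{eq:cap}), condition (i) holds if and only if
\[
(B-\theta_nI)U_n\ \subseteq\ U_{n-1}\ =\ A^+_{d-n+1}\cap A^-_{n-1}\qquad\quad(n\in\Z).
\]
Since $U_n=V_A(\theta_{d-n})$, the inclusions in $A^+_{d-n+1}$ say that $B$ is Hessenberg on $A^+$. The inclusions in $A^-_{n-1}$ say that $B$ preserves the flag $A^-$ and acts on each $A^-_n/A^-_{n-1}$ as $\theta_n$.

This last property holds if and only if $B$ is admissible and $B^+=A^-$. One direction is (\ref{eq:low}). For the other, $\prod_{m=0}^n(B-\theta_mI)$ vanishes on $A^-_n$, so $B$ is admissible and $A^-_n\subseteq B^+_n$. Equality holds because none of $\theta_0,\ldots,\theta_n$ is an eigenvalue of $B$ on $V/A^-_n$. Thus (i) and (ii) are equivalent.

In particular $B$ is admissible under either of (i), (iii). So we may apply the equivalence just proved with $(B,A,q^{-1})$ in place of $(A,B,q)$. This substitution preserves (i) and admissibility, and interchanges the superscripts $+$ and $-$. It therefore turns (ii) into (iii).
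\end{proof}

\begin{corollary}\label{cor:face}
For mutually opposite flags $F,G,H$ these conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $\langle F,G\rangle$ is Hessenberg on $H$;
\item[\rm(ii)] $\langle F,G\rangle\to\langle G,H\rangle$;
\item[\rm(iii)] $\langle G,H\rangle$ is Hessenberg on $F$.
\end{enumerate}
In particular {\rm(i)} is unaffected by a cyclic shift of $(F,G,H)$.
\end{corollary}
\begin{proof}
Take $A=\langle F,G\rangle$ and $B=\langle G,H\rangle$ in Lemma~\ref{lem:weyl}.
\end{proof}

\section{Flags on modules}

In this section we obtain four flags from a module for either algebra.

\begin{proposition}\label{prop:flags}
Suppose that $V$ is a $\boxtimes_q$-module on which $x_{01}$ is admissible. Then there are mutually opposite flags $[0],[1],[2],[3]$ such that $x_{ij}=\langle[i],[j]\rangle$ for every generator $x_{ij}$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:weyl} to the relations $x_{i-1,i}\to x_{i,i+1}$ and $x_{i-1,i}\to x_{i,i+2}$, starting from $x_{01}$. We find that every generator is admissible and that $x_{ij}^+=[i]$, where we put $[i]=x_{i-1,i}^-$. Moreover $x_{i,i+1}^-=[i+1]$ by definition, and $x_{i,i+2}^-=x_{i+2,i}^+=[i+2]$ by Definition~\ref{def:box}(i). Any two elements of $\Z_4$ index a generator in some order, so the four flags are mutually opposite.
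\end{proof}

\begin{proposition}\label{prop:disjoint}
Suppose that $V$ is an irreducible $\Aq$-module on which $x,y$ are admissible, and that $\theta_0,\theta_d$ are eigenvalues of $x$. Then each of $x^+,x^-$ is disjoint from each of $y^+,y^-$.
\end{proposition}
\begin{proof}
Let $F\in\{x^+,x^-\}$ and $G\in\{y^+,y^-\}$, and put $Z_n=F_n\cap G_{d-n-1}$. By (\ref{eq:low}) there is a scalar $\lambda$ such that $x-\lambda I$ sends $F_n$ into $F_{n-1}$. By Lemma~\ref{lem:serre} the same map sends $G_{d-n-1}$ into $G_{d-n}$. Hence $xZ_n\subseteq Z_n+Z_{n-1}$. In the same way $yZ_n\subseteq Z_n+Z_{n+1}$, so $\sum_nZ_n$ is a submodule. It lies in $F_{d-1}$, since $Z_n=0$ for $n\geq d$. The assumption on $\theta_0,\theta_d$ gives $F_{d-1}\neq V$, so this submodule is zero.
\end{proof}

\section{The type of an irreducible module}

In this section we prove the two propositions of Section~3.

\medskip
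\begin{proof}[Proof of Proposition~\ref{prop:type1}]
The invertible map $x_{13}$ has an eigenvalue $\theta\neq0$ such that $q^2\theta$ is not an eigenvalue. Since $x_{01}\to x_{13}$, Lemma~\ref{lem:eig}(iii) shows that $\theta^{-1}$ is an eigenvalue of $x_{01}$. So Lemma~\ref{lem:string} applies to $A=x_{01}$. The resulting subspace is invariant under $x_{01},x_{23},x_{12},x_{13},x_{20},x_{30}$, and hence under the inverses $x_{31},x_{02}$. It therefore equals $V$, so $x_{01}$ is semisimple with eigenvalue set $\alpha\Theta_d$.

Now $\alpha^{-1}x_{01}$ is admissible for this $d$, and
\[
\alpha^{-1}x_{01}\ \to\ \alpha x_{12}\ \to\ \alpha^{-1}x_{20}\ \to\ \alpha x_{01}.
\]
By Lemma~\ref{lem:weyl} the map $\alpha x_{01}$ is admissible. Hence $\alpha^2\Theta_d=\Theta_d$, and so $\alpha^2=1$.

The maps $\alpha x_{ij}$ therefore satisfy the relations of $\boxtimes_q$, and Proposition~\ref{prop:flags} gives $\alpha x_{ij}=\langle[i],[j]\rangle$. The multiplicity of $\theta_n$ for this map is $\dim[i]_n-\dim[i]_{n-1}$. For $i=0$ these numbers are positive when $0\leq n\leq d$. The same follows for the other $i$, since $[i]$ is opposite to $[0]$. Take $\varepsilon=\alpha$.
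\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:type2}]
By Lemma~\ref{lem:string} and irreducibility, $x$ and $y$ are semisimple with eigenvalue sets $\alpha\Theta_d$ and $\alpha^*\Theta_e$. Suppose that $e\neq d$; by symmetry we may assume $e<d$. The relations of $\Aq$ are homogeneous, so we may rescale $x$ and $y$ to have eigenvalues $\theta_0,\ldots,\theta_d$ and $\theta_0,\ldots,\theta_e$. Then $y^+_{d-1}=V$ and $x^+_0\neq0$, contrary to Proposition~\ref{prop:disjoint}.
\end{proof}

\section{Restricting a $\boxtimes_q$-module to $\Aq$}

In this section we prove the first half of the theorem.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm:A}]
The $\Aq$-module structure exists by Definition~\ref{def:box}(iii), and is unique since $x,y$ generate $\Aq$. Both $x$ and $y$ are semisimple with eigenvalue set $\Theta_d$. Take the flags of Proposition~\ref{prop:flags}, so that
\begin{equation}\label{eq:four}
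[0]=x^+,\qquad [1]=x^-,\qquad [2]=y^+,\qquad [3]=y^-.
\end{equation}
They are mutually opposite, so Lemma~\ref{lem:proj} applies to $x,y$. Each generator other than $x_{01},x_{23}$ has one index in $\{0,1\}$ and the other in $\{2,3\}$. Hence every generator acts as an element of the algebra generated by $x,y$. So the $\Aq$-module $V$ is irreducible. In view of the eigenvalues, it is NonNil of type $(1,1)$.
\end{proof}

\section{Extending an $\Aq$-module to $\boxtimes_q$}

In this section we prove the second half of the theorem.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Both $x$ and $y$ are semisimple with eigenvalue set $\Theta_d$. Define four flags by (\ref{eq:four}). They are mutually opposite by Proposition~\ref{prop:disjoint} and Lemma~\ref{lem:proj}. For distinct $i,j\in\Z_4$ put $x_{ij}=\langle[i],[j]\rangle$. Then $x_{01}=x$ and $x_{23}=y$, and Definition~\ref{def:box}(i) holds.

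Call a triple $(h,i,j)$ of distinct indices {\it good} if $x_{hi}$ is Hessenberg on $[j]$. By Lemma~\ref{lem:serre}, the two relations of $\Aq$ say that
\[
(0,1,2),\qquad(0,1,3),\qquad(2,3,0),\qquad(2,3,1)
\]
are good. The cyclic shifts of these four triples are the twelve faces. By Corollary~\ref{cor:face} every face is therefore good, and Definition~\ref{def:box}(ii) holds. For $i\in\Z_4$ the triples $(i+2,i+3,i)$ and $(i+2,i+3,i+1)$ are faces. So $x_{i+2,i+3}$ is Hessenberg on both flags of $x_{i,i+1}$, and Definition~\ref{def:box}(iii) holds by Lemma~\ref{lem:serre}.

Thus $V$ is a $\boxtimes_q$-module. It is irreducible because it is irreducible under $x_{01},x_{23}$, and it has type $1$ because $x_{01}$ has eigenvalue set $\Theta_d$.

Finally, Proposition~\ref{prop:flags} applies to any $\boxtimes_q$-module structure on $V$ with $x_{01}=x$ and $x_{23}=y$. Its four flags must be those in (\ref{eq:four}), so it is the structure just constructed.
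\end{proof}

\section{Remarks and a problem}

In this section we record two by-products of the proof, and a question that they raise.

\begin{remark}\rm
Irreducibility enters the construction in Section~10 only through Proposition~\ref{prop:disjoint}. So let $V$ be any $\Aq$-module on which $x,y$ are admissible. Then the action extends to $\boxtimes_q$ if and only if each of $x^+,x^-$ is disjoint from each of $y^+,y^-$. In this case the extension is unique, and $\Aq$ and $\boxtimes_q$ have the same image in $\End(V)$.
\end{remark}

\begin{remark}\label{rem:formula}\rm
The extension is explicit. For example, let $P_n$ be the spectral projection of $x$ for $\{\theta_0,\ldots,\theta_n\}$, and let $Q_n$ be the spectral projection of $y$ for $\{\theta_0,\ldots,\theta_{d-n-1}\}$. By (\ref{eq:pair}) and the proof of Lemma~\ref{lem:proj},
\[
x_{02}=\theta_dI+\sum_{n=0}^{d-1}(\theta_n-\theta_{n+1})\,P_n(P_n-Q_n)^{-1}.
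\]
\end{remark}

\begin{problem}\rm
The modules in Theorem~\ref{thm:B} are classified by Drinfel'd polynomials when $\K$ has characteristic $0$ \cite{NN}. Express the determinants of the maps $P_n-Q_n$ from Remark~\ref{rem:formula} in terms of this polynomial.
\end{problem}

\end{document}
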